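\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\lev}{{\rm Lev}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\force}{\Vdash}
\newcommand{\restr}{\upharpoonright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{The Super Tree Property from the Ordinary Tree Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that if $\kappa$ has the tree property, then every level sequence of a $\kappa$-tree with at most $\kappa$ cofinal branches has an ineffable branch. It follows that a successor cardinal $\kappa$ whose tree property survives the collapses $\Col(\kappa,\lambda)$ has the full super tree property. It also follows that if there are no Aronszajn trees and no Kurepa trees on $\kappa$, then the super tree property passes from $\kappa^+$ down to $\kappa$.
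\end{abstract}

\maketitle

{\bf Key Words:} tree property, ineffable branches, Kurepa trees, indestructibility.

{\bf Mathematical Subject Classification:} 03E05, 03E55.

\section{Introduction}

For an inaccessible cardinal, the tree property, the strong tree property and the super tree property amount to weak compactness, strong compactness (Jech \cite{Jech}) and supercompactness (Magidor \cite{Magidor}) respectively. Weiss \cite{WeissPhd, Weiss} showed that the last of these can hold at $\aleph_2$, and that it does so under the Proper Forcing Axiom.

Many theorems on the tree property have since been extended to the super tree property. Fontanella \cite{Fontanella} did this for Abraham's theorem \cite{Abraham} on $\aleph_2$ and $\aleph_3$. Fontanella \cite{Fontanella2} and Unger \cite{UngerCF} did it for the theorem of Cummings and Foreman \cite{CF} on all the $\aleph_n$, $n\geq 2$. Hachtman and Sinapova \cite{HS} did it for the theorem of Magidor and Shelah \cite{MS} on successors of singular cardinals. In each case the extension is proved by going back to the elementary embeddings and reworking the argument for two-cardinal trees.

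The main problem behind this line of work is whether all regular cardinals above $\aleph_1$ can have the super tree property at once. It is tied to the question whether that property implies the Singular Cardinal Hypothesis (see \cite{LH, AdkissonNote}). We have not been able to solve the problem. What we do is show that the passage from the ordinary tree property to the super tree property can, in two general situations, be made in ZFC, with no embedding at all. Both rest on the following result.

\medskip
\noindent{\bf Main Theorem.} {\it Suppose that $\kappa$ has the tree property. If a $(\kappa,\kappa)$-tree has at most $\kappa$ cofinal branches, then each of its level sequences has an ineffable branch.}
\medskip

The first situation is that of successive cardinals.

\medskip
\noindent{\bf Theorem A.} {\it Suppose that each of $\kappa,\kappa^+,\dots,\kappa^{+n}$ has the tree property and carries no Kurepa tree. Then $(\kappa,\kappa^{+n})$-{\rm ITP} holds. If moreover $\kappa^{+n+1}$ has the strong (respectively, the super) tree property, then so does $\kappa$.}
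\medskip

Thus, once the super tree property is known at $\aleph_3$, to get it at $\aleph_2$ one only has to look at trees of height $\omega_2$. In the same way, in any model with no Aronszajn trees and no Kurepa trees on the cardinals $\aleph_n$, $n\geq 2$, the principle $(\aleph_n,\aleph_m)$-ITP holds whenever $2\leq n\leq m<\omega$, however the model was obtained.

The second situation is that of an indestructible tree property.

\medskip
\noindent{\bf Theorem B.} {\it Let $\kappa$ be a regular cardinal that is not a strong limit. If $\Col(\kappa,\lambda)$ forces the tree property at $\kappa$ for arbitrarily large $\lambda$, then $\kappa$ has the super tree property.}
\medskip

So at a successor cardinal, the analogue of indestructible weak compactness outright implies the analogue of supercompactness. For instance, Weiss's theorem on PFA follows from the older fact that PFA implies the tree property at $\aleph_2$. We prove Theorem B in a form that allows an additional small forcing, as is customary at successors of singular cardinals.

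The proofs use several known ideas. Lemma \ref{thread} is a form of Todorcevic's analysis of the trees of minimal walks \cite{Todorcevic}. The observation that a bound on the number of branches keeps a tree thin at a larger cardinal appears in Wu \cite{Wu}. Adkisson \cite{Adkisson} uses a collapse to derive the super tree property from $(\kappa,\kappa)$-ITP in the extension. The point of Theorem B is that the ordinary tree property in the extension is enough. For inaccessible cardinals, the nearest result that we know of is due to Apter and Hamkins \cite{AH}: a weakly compact cardinal that is made indestructible by a forcing with a low closure point was supercompact in the ground model. Theorem B assumes nothing about a ground model. Other connections between Kurepa trees and strong tree properties are studied in \cite{LHS}.

The paper is arranged as follows. In \S\ref{prelim} and \S\ref{defs} we fix the notation and recall the definitions. In \S\ref{lemmas} we prove the lemma on walks and a preservation theorem. The Main Theorem is proved in \S\ref{main}, Theorem A in \S\ref{successive} and Theorem B in \S\ref{indestructible}.

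\section{Preliminaries and Notation}\label{prelim}

Throughout, $\kappa$ is an uncountable regular cardinal. A \emph{$\kappa$-tree} is a tree of height $\kappa$ whose levels have size less than $\kappa$. The cardinal $\kappa$ has the \emph{tree property} if every $\kappa$-tree has a cofinal branch. By a \emph{Kurepa tree on $\kappa$} we mean a $\kappa$-tree with more than $\kappa$ cofinal branches.

For forcing conditions, $p\leq q$ means that $p$ extends $q$. A poset is \emph{$\kappa$-closed} if its decreasing sequences of length less than $\kappa$ have lower bounds. We write $\Col(\kappa,\lambda)$ for the poset of partial functions from $\kappa$ to $\lambda$ of size less than $\kappa$. It is $\kappa$-directed closed and adds a surjection from $\kappa$ onto $\lambda$.

\begin{lemma}[Easton]\label{easton}
If $\mathbb P$ is $\kappa$-c.c., $\mathbb Q$ is $\kappa$-closed and $G\times H$ is generic for $\mathbb P\times\mathbb Q$, then $V[G]$ and $V[G][H]$ have the same sequences of ordinals of length less than $\kappa$.
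\end{lemma}

See \cite[Lemma 2.11]{CF} for a proof.

Let $|A|\geq\kappa$ and $g:[A]^{<\omega}\to[A]^{<\kappa}$. A set $X\subseteq A$ is \emph{closed under $g$} if $g(a)\subseteq X$ for every finite $a\subseteq X$. The members of $[A]^{<\kappa}$ that are closed under $g$ form a club, and the following converse holds.

\begin{lemma}[Menas \cite{Menas}]\label{menas}
For every club $C\subseteq[A]^{<\kappa}$ there is a function $g:[A]^{<\omega}\to[A]^{<\kappa}$ such that every $X\in[A]^{<\kappa}$ closed under $g$ belongs to $C$.
\end{lemma}

In particular, a stationary subset of $\kappa$ is also stationary in $[\kappa]^{<\kappa}$.

\section{Two-Cardinal Trees}\label{defs}

We use the formulation of \cite{Fontanella}, with an arbitrary set in place of an ordinal.

\begin{definition}
Let $|A|\geq\kappa$. A \emph{$(\kappa,A)$-tree} is a set $F$ of functions $f:X\to 2$, $X\in[A]^{<\kappa}$, that is closed under restrictions and such that, for each $X\in[A]^{<\kappa}$, the level
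$$\lev_X(F):=\{f\in F;\ \dom(f)=X\}$$
is nonempty and of size less than $\kappa$.
\end{definition}

\begin{definition}
Let $F$ be a $(\kappa,A)$-tree.
\begin{enumerate}
\item A \emph{cofinal branch} for $F$ is a function $b:A\to 2$ with $b\restr X\in F$ for all $X\in[A]^{<\kappa}$. The set of cofinal branches is denoted by $[F]$.
\item An \emph{$F$-level sequence} is a function $D$ that picks a member $D(X)$ of $\lev_X(F)$ for each $X\in[A]^{<\kappa}$.
\item An \emph{ineffable branch} for $D$ is a branch $b\in[F]$ such that $b\restr X=D(X)$ for stationarily many $X\in[A]^{<\kappa}$.
\end{enumerate}
\end{definition}

\begin{definition}
The principle \emph{$(\kappa,\lambda)$-TP} says that every $(\kappa,\lambda)$-tree has a cofinal branch. The principle \emph{$(\kappa,\lambda)$-ITP} says that every level sequence of every $(\kappa,\lambda)$-tree has an ineffable branch. The cardinal $\kappa$ has the \emph{strong tree property} if the former holds for all $\lambda\geq\kappa$, and the \emph{super tree property} if the latter does.
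\end{definition}

All these notions are invariant under bijections of the underlying set. If $F$ is a $(\kappa,A)$-tree and $Y\subseteq A$ has size at least $\kappa$, then the members of $F$ with domain included in $Y$ form a $(\kappa,Y)$-tree, which we denote by $F\restr Y$.

\begin{remark}\label{ordinary}
If $F$ is a $(\kappa,\kappa)$-tree, then $\bigcup_{\alpha<\kappa}\lev_\alpha(F)$, ordered by inclusion, is a $\kappa$-tree. Every $X\in[\kappa]^{<\kappa}$ is bounded, so the unions of the cofinal branches of this $\kappa$-tree are exactly the members of $[F]$.
\end{remark}

\section{Threading and Preservation}\label{lemmas}

The first lemma is essentially due to Todorcevic \cite{Todorcevic}. We prove the version that we need.

\begin{lemma}[Threading Lemma]\label{thread}
Suppose that $\kappa$ has the tree property. Let $\langle C_\alpha;\ 0<\alpha<\kappa\rangle$ be a sequence such that:
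\begin{enumerate}
\item $C_\alpha\subseteq\alpha$, and $C_\alpha\setminus\gamma\neq\emptyset$ for every $\gamma<\alpha$;
\item for every $\beta<\kappa$, the set $\{C_\alpha\cap\beta;\ 0<\alpha<\kappa\}$ has size less than $\kappa$.
\end{enumerate}
Then there is an unbounded $E\subseteq\kappa$ such that for every $\beta<\kappa$ we have $E\cap\beta\subseteq C_\alpha$ for some $\alpha\geq\beta$.
\end{lemma}

\begin{proof}
For $\beta\leq\delta<\kappa$, the \emph{walk from $\delta$ to $\beta$} is the sequence $\delta=\delta_0>\dots>\delta_n=\beta$ given by $\delta_{l+1}:=\min(C_{\delta_l}\setminus\beta)$. Let $\rho(\beta,\delta):=n$.

Consider this walk and an ordinal $\gamma<\beta$. Let $k\leq n$ be least such that $C_{\delta_k}$ meets $[\gamma,\beta)$. There is such a $k$ because $\delta_n=\beta$. The walk from $\delta$ to $\gamma$ begins with $\delta_0,\dots,\delta_k$ and then drops below $\beta$, so
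\begin{equation}\label{walk}
\rho(\gamma,\delta)=k+1+\rho\bigl(\gamma,\min(C_{\delta_k}\cap[\gamma,\beta))\bigr).
\end{equation}
Hence the function $\rho(\cdot,\delta)\restr\beta$ is determined by the finite sequence $\langle C_{\delta_l}\cap\beta;\ l\leq n\rangle$. By hypothesis (2), the set
$$\{\rho(\cdot,\delta)\restr\beta;\ \beta\leq\delta<\kappa\}$$
is a $\kappa$-tree. Let $r:\kappa\to\omega$ be the union of one of its cofinal branches.

For each limit $\beta<\kappa$, choose $\delta\geq\beta$ with $r\restr\beta=\rho(\cdot,\delta)\restr\beta$, and consider the walk from $\delta$ to $\beta$. Let $k_\beta$ be the least $k$ such that $C_{\delta_k}\cap\beta$ is unbounded in $\beta$, and let $\alpha_\beta:=\delta_{k_\beta}$. Choose $\xi_\beta<\beta$ with $C_{\delta_l}\cap\beta\subseteq\xi_\beta$ for all $l<k_\beta$. By \eqref{walk}, for every $\gamma\in[\xi_\beta,\beta)$,
$$r(\gamma)=k_\beta+1\quad\text{if and only if}\quad\gamma\in C_{\alpha_\beta}.$$
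By Fodor's Lemma, the pair $(k_\beta,\xi_\beta)$ has a constant value $(k,\xi)$ on a stationary set $S$. Define
$$E:=\{\gamma\in[\xi,\kappa);\ r(\gamma)=k+1\}.$$
For $\beta\in S$, the set $E\cap\beta$ equals $C_{\alpha_\beta}\cap[\xi,\beta)$ and is unbounded in $\beta$. Since $S$ is unbounded and $\alpha_\beta\geq\beta$, the set $E$ is as required.
\end{proof}

The next result is used only in \S\ref{indestructible}. For trivial $\mathbb P$ it is a case of the First Preservation Theorem of \cite{Fontanella}. The treatment of the small factor comes from Magidor and Shelah \cite{MS}; see also Unger \cite{UngerFrag}.

\begin{theorem}[Preservation Theorem]\label{pres}
Suppose that $\kappa$ is not a strong limit, $|\mathbb P|<\kappa$ and $\mathbb Q$ is $\kappa$-closed. Let $G\times H$ be generic for $\mathbb P\times\mathbb Q$, and let $F$ be a $(\kappa,\mu)$-tree of $V[G]$. Then every cofinal branch for $F$ in $V[G][H]$ belongs to $V[G]$.
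\end{theorem}

\begin{proof}
Suppose otherwise. Working below a condition, we may assume that $\mathbb P$ forces $\dot F$ to be a $(\kappa,\mu)$-tree, and that $\mathbb P\times\mathbb Q$ forces $\dot b$ to be a cofinal branch for $\dot F$ outside $V[\dot G]$.

\begin{claim}
For every $q\in\mathbb Q$ there are $q^0,q^1\leq q$ and $a\in[\mu]^{<\kappa}$ with the following property: for densely many $p\in\mathbb P$ there is $\beta\in a$ such that $(p,q^0)$ and $(p,q^1)$ force different values for $\dot b(\beta)$.
\end{claim}

\begin{proof}
Let $p\in\mathbb P$ and $r^0,r^1\in\mathbb Q$. In a $\mathbb P$-extension, $r^0$ cannot decide all the values of $\dot b$. So there are $p'\leq p$, $\beta<\mu$ and $s_0,s_1\leq r^0$ such that $(p',s_i)\force\dot b(\beta)=i$ for $i<2$. Extend $(p',r^1)$ to a condition $(p'',t)$ that forces a value $i$ for $\dot b(\beta)$. Then $(p'',s_{1-i})$ and $(p'',t)$ force different values.

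Start with $r^0=r^1=q$ and perform this step once for each $p\in\mathbb P$, replacing $(r^0,r^1)$ by $(s_{1-i},t)$ each time. Take lower bounds at limit stages and at the end. The last pair is $(q^0,q^1)$, and $a$ is the set of ordinals $\beta$ that were used.
\end{proof}

Let $\eta<\kappa$ be least such that $2^\eta\geq\kappa$. Since $\kappa$ is regular, $2^{<\eta}<\kappa$. Define conditions $q_s$ for $s\in{}^{\leq\eta}2$ by recursion on the length of $s$. Let $q_\emptyset$ be arbitrary, obtain $q_{s^\frown 0}$, $q_{s^\frown 1}$ and $a_s$ by applying the claim to $q_s$, and take lower bounds at limit lengths. The set $a:=\bigcup\{a_s;\ s\in{}^{<\eta}2\}$ has size less than $\kappa$.

In $V[G]$, choose for each $s\in({}^\eta2)^V$ a function $f_s\in\lev_a(F)$ such that some extension of $q_s$ forces $\dot b\restr a=f_s$. If $s\neq t$ and $u$ is their longest common initial segment, then $f_s$ and $f_t$ differ on $a_u$, by the genericity of $G$. As $\kappa$ is still a cardinal in $V[G]$, we get $|\lev_a(F)|\geq\kappa$, a contradiction.
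\end{proof}

\section{The Main Theorem}\label{main}

\begin{theorem}\label{few}
Suppose that $\kappa$ has the tree property. Let $|A|=\kappa$ and let $F$ be a $(\kappa,A)$-tree with $|[F]|\leq\kappa$. Then every $F$-level sequence has an ineffable branch.
\end{theorem}

\begin{proof}
We may assume that $A=\kappa$. By Remark \ref{ordinary}, $[F]$ is nonempty, so we can list it as $\langle b_\zeta;\ \zeta<\kappa\rangle$, possibly with repetitions. For $\alpha<\kappa$, say that a function $f\in\lev_\alpha(F)$ is \emph{new} if
$$f\neq b_\zeta\restr\alpha\quad\text{for all }\zeta<\alpha.$$
No member of $[F]$ has new initial segments of unbounded length. We assume that $D$ is an $F$-level sequence with no ineffable branch, and we find a member of $[F]$ that does.

For each $\zeta$, the set $\{\alpha<\kappa;\ D(\alpha)=b_\zeta\restr\alpha\}$ is nonstationary. A diagonal intersection gives a club $C\subseteq\kappa$ of limit ordinals such that $D(\alpha)$ is new for every $\alpha\in C$. For $0<\alpha<\kappa$ we define $C_\alpha$ by cases.
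\begin{enumerate}
\item[(i)] If $\alpha\notin C$, then $C_\alpha$ is the interval $[\sup(C\cap\alpha),\alpha)$.
\item[(ii)] If $\alpha\in C$ and $\cf(\alpha)=\omega$, then $C_\alpha$ is a cofinal subset of $\alpha$ of order type $\omega$.
\item[(iii)] If $\alpha\in C$ and $\cf(\alpha)>\omega$, then $C_\alpha:=\{\gamma<\alpha;\ D(\alpha)\restr\gamma\text{ is new}\}$.
\end{enumerate}

\begin{claim}
The sequence $\langle C_\alpha;\ 0<\alpha<\kappa\rangle$ satisfies the hypotheses of the Threading Lemma.
\end{claim}

\begin{proof}
In case (i) we have $\sup(C\cap\alpha)<\alpha$, because $C$ is closed, so hypothesis (1) holds. It is clear in case (ii). In case (iii), for $\zeta<\alpha$ let $h(\zeta)<\alpha$ be the first point at which $D(\alpha)$ and $b_\zeta$ differ. Then $C_\alpha$ is the set of ordinals below $\alpha$ that are closed under $h$, and this is unbounded in $\alpha$ since $\cf(\alpha)>\omega$.

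For hypothesis (2), fix $\beta<\kappa$. It suffices to count the sets $C_\alpha\cap\beta$ with $\alpha>\beta$. In case (i) such a set is a final segment of $\beta$. In case (ii) it is a finite subset of $\beta$. In case (iii) it is determined by $D(\alpha)\restr\beta$, which belongs to $\lev_\beta(F)$. Each case gives fewer than $\kappa$ sets.
\end{proof}

Let $E$ be given by the Threading Lemma. Let $U$ be the set of all $f\in\bigcup_{\beta<\kappa}\lev_\beta(F)$ such that $f\restr\gamma$ is new for every $\gamma\in E\cap\dom(f)$.

\begin{claim}
$U$ is a $\kappa$-tree.
\end{claim}

\begin{proof}
The set $U$ is closed under initial segments and its levels have size less than $\kappa$. We show that it meets $\lev_\beta(F)$ for all large $\beta<\kappa$. Take $\beta$ so large that $E\cap\beta$ has order type greater than $\omega$ and some $c\in C$ satisfies $\min(E)<c<\beta$. Choose $\alpha\geq\beta$ with $E\cap\beta\subseteq C_\alpha$.

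Case (i) cannot apply to $\alpha$, for then $C_\alpha$ would be included in $[c,\alpha)$ and would miss $\min(E)$. Case (ii) cannot apply, because of the order type of $E\cap\beta$. So case (iii) applies, and $D(\alpha)\restr\gamma$ is new for all $\gamma\in E\cap\beta$. That is, $D(\alpha)\restr\beta\in U$.
\end{proof}

By the tree property, $U$ has a cofinal branch. By Remark \ref{ordinary} its union belongs to $[F]$, so it is $b_\zeta$ for some $\zeta$. Take $\gamma\in E$ above $\zeta$. Then $b_\zeta\restr\gamma$ is new, which is absurd.
\end{proof}

\begin{remark}
The bound on the number of branches cannot be dropped. If $(\kappa,\kappa)$-{\rm ITP} holds, then $\kappa$ is ineffable in $L$ \cite{WeissPhd}. So when Mitchell's forcing \cite{Mitchell} is applied over $L$ to the least weakly compact cardinal, $\aleph_2$ has the tree property but $(\aleph_2,\aleph_2)$-{\rm ITP} fails.
\end{remark}

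\section{Successive Cardinals}\label{successive}

\begin{definition}
For a cardinal $\tau\geq\kappa$, let $\Phi(\kappa,\tau)$ be the statement that $(\kappa,\tau)$-{\rm ITP} holds and that every $(\kappa,\tau)$-tree has at most $\tau$ cofinal branches.
\end{definition}

Theorem \ref{few} and Remark \ref{ordinary} give the following.

\begin{coroll}\label{base}
If $\kappa$ has the tree property and carries no Kurepa tree, then $\Phi(\kappa,\kappa)$ holds.
\end{coroll}

\begin{lemma}\label{step}
Assume $\Phi(\kappa,\tau)$ and let $\lambda\geq\tau^+$. For every $(\kappa,\lambda)$-tree $F$ and every $F$-level sequence $D$, there are a $(\tau^+,\lambda)$-tree $F^+$ and an $F^+$-level sequence $D^+$ such that:
\begin{enumerate}
\item $[F^+]=[F]$;
\item every ineffable branch for $D^+$ is an ineffable branch for $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F^+$ be the set of functions $f:Y\to2$, with $Y\subseteq\lambda$ and $|Y|\leq\tau$, such that $f\restr X\in F$ for all $X\in[Y]^{<\kappa}$. This set is closed under restrictions.

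If $|Y|=\tau$, then $\lev_Y(F^+)=[F\restr Y]$, which is nonempty and of size at most $\tau$ by $\Phi(\kappa,\tau)$. Suppose that $|Y|<\tau$, and take $Z\subseteq\lambda$ of size $\tau$ with $Y\subseteq Z$. By restriction from $Z$, the level $\lev_Y(F^+)$ is nonempty. To bound its size, consider the $(\kappa,Z)$-tree of all $f:X\to2$, $X\in[Z]^{<\kappa}$, that vanish outside $Y$ and satisfy $f\restr(X\cap Y)\in F$. Its cofinal branches are the extensions by zero of the members of $\lev_Y(F^+)$, and there are at most $\tau$ of them. So $F^+$ is a $(\tau^+,\lambda)$-tree, and (1) follows from its definition.

When $|Y|=\tau$, use $(\kappa,\tau)$-ITP to choose as $D^+(Y)$ an ineffable branch for the $(F\restr Y)$-level sequence $D\restr[Y]^{<\kappa}$. When $|Y|<\tau$, choose $D^+(Y)\in\lev_Y(F^+)$ arbitrarily.

Let $b$ be an ineffable branch for $D^+$ and let $C\subseteq[\lambda]^{<\kappa}$ be a club. Fix $g$ as in Lemma \ref{menas}. The sets of size $\tau$ that are closed under $g$ form a club in $[\lambda]^{<\tau^+}$, so one of them, say $Y$, satisfies $b\restr Y=D^+(Y)$. The members of $[Y]^{<\kappa}$ that are closed under $g$ form a club in $[Y]^{<\kappa}$, so one of them, say $X$, satisfies $D^+(Y)\restr X=D(X)$. Then $X\in C$ and $b\restr X=D(X)$. This proves (2).
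\end{proof}

\begin{proof}[Proof of Theorem A]
We prove $\Phi(\kappa,\kappa^{+i})$ by induction on $i\leq n$. For $i=0$ this is Corollary \ref{base}. Assume $\Phi(\kappa,\tau)$, where $\tau=\kappa^{+i}$ and $i<n$. Given a $(\kappa,\tau^+)$-tree $F$ and an $F$-level sequence $D$, take $F^+$ and $D^+$ from Lemma \ref{step}. By Corollary \ref{base} applied to $\tau^+$, the tree $F^+$ has at most $\tau^+$ cofinal branches and $D^+$ has an ineffable branch. The same is then true of $F$ and $D$, so $\Phi(\kappa,\tau^+)$ holds.

It follows that $(\kappa,\lambda)$-ITP holds whenever $\kappa\leq\lambda<\kappa^{+n+1}$. For $\lambda\geq\kappa^{+n+1}$, apply Lemma \ref{step} with $\tau=\kappa^{+n}$. By its first clause, $(\tau^+,\lambda)$-TP implies $(\kappa,\lambda)$-TP. By its second clause, $(\tau^+,\lambda)$-ITP implies $(\kappa,\lambda)$-ITP.
\end{proof}

\begin{coroll}
Suppose that $\aleph_3$ has the super tree property and that every $\aleph_2$-tree has at least one and at most $\aleph_2$ cofinal branches. Then $\aleph_2$ has the super tree property.
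\end{coroll}

\begin{coroll}
Let $2\leq n\leq m<\omega$. If $(\aleph_n,\aleph_m)$-{\rm ITP} fails, then there is an Aronszajn tree or a Kurepa tree on some $\aleph_i$ with $n\leq i\leq m$.
\end{coroll}

\section{Indestructibility}\label{indestructible}

A collapse can supply the bound required by Theorem \ref{few}, because it makes the set of old branches small and adds no new ones. Theorem B is the case of the next theorem in which $\mathbb P$ is trivial.

\begin{theorem}\label{collapse}
Suppose that $\kappa$ is not a strong limit and that $|\mathbb P|<\kappa$. If $\mathbb P\times\Col(\kappa,\lambda)$ forces the tree property at $\kappa$ for arbitrarily large $\lambda$, then $\mathbb P$ forces the super tree property at $\kappa$.
\end{theorem}

\begin{proof}
Let $G$ be $\mathbb P$-generic. In $V[G]$, let $F$ be a $(\kappa,\mu)$-tree and $D$ an $F$-level sequence. Choose $\lambda\geq(2^{|\mu|})^{V[G]}$ as in the hypothesis, and let $H$ be $\Col(\kappa,\lambda)^V$-generic over $V[G]$.

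By Lemma \ref{easton}, $\kappa$ is regular in $V[G][H]$ and the set $[\mu]^{<\kappa}$ is the same there as in $V[G]$. So $F$ is still a $(\kappa,\mu)$-tree and $D$ is still an $F$-level sequence. By the Preservation Theorem, $[F]$ is also the same in the two models. Hence, in $V[G][H]$, we have $|\mu|=\kappa$ and $|[F]|\leq\kappa$, and $\kappa$ has the tree property. By Theorem \ref{few}, $D$ has an ineffable branch $b$ in $V[G][H]$.

The branch $b$ belongs to $V[G]$, and so does the set
$$\{X\in[\mu]^{<\kappa};\ b\restr X=D(X)\}.$$
Every club of $[\mu]^{<\kappa}$ in $V[G]$ remains a club in $V[G][H]$, again by Lemma \ref{easton}, and therefore meets this set. Thus $b$ is an ineffable branch for $D$ in $V[G]$.
\end{proof}

At the successor of a singular cardinal, one often shows that some member of a family of small posets forces the tree property, without knowing which one (see Neeman \cite{Neeman} and Adkisson \cite{Adkisson}). That is enough.

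\begin{coroll}
Suppose that $\kappa$ is not a strong limit, and let $\mathcal P$ be a set of posets of size less than $\kappa$. Assume that for every $\lambda\geq\kappa$, $\Col(\kappa,\lambda)$ forces that some member of $\mathcal P$ forces the tree property at $\kappa$. Then some member of $\mathcal P$ forces the super tree property at $\kappa$ over $V$.
\end{coroll}

\begin{proof}
The poset $\Col(\kappa,\lambda)$ is weakly homogeneous. So for each $\lambda$ there is $\mathbb P_\lambda\in\mathcal P$ such that $\mathbb P_\lambda\times\Col(\kappa,\lambda)$ forces the tree property at $\kappa$. Since $\mathcal P$ is a set, a single poset is $\mathbb P_\lambda$ for arbitrarily large $\lambda$, and Theorem \ref{collapse} applies to it.
\end{proof}

As an illustration, we deduce two known theorems from their one-cardinal predecessors. The first is due to Weiss \cite{WeissPhd}. The second is a case of the theorem of Hachtman and Sinapova \cite{HS}.

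\begin{coroll}
The following hold.
\begin{enumerate}
\item {\rm PFA} implies the super tree property at $\aleph_2$.
\item Let $\nu$ be the supremum of an increasing sequence $\langle\kappa_n;\ n<\omega\rangle$ of supercompact cardinals, each $\kappa_n$ being indestructible under $\kappa_n$-directed closed forcing. Then $\nu^+$ has the super tree property.
\end{enumerate}
\end{coroll}

\begin{proof}
(1) PFA implies the tree property at $\aleph_2$ (Baumgartner \cite{Baumgartner}), and PFA is preserved by $\aleph_2$-closed forcing (K\"onig and Yoshinobu \cite{KY}). Apply Theorem B.

(2) The cardinals $\kappa_n$ remain supercompact after forcing with $\Col(\nu^+,\lambda)$. The successor of a singular limit of strongly compact cardinals has the tree property (Magidor and Shelah \cite{MS}). Apply Theorem B.
\end{proof}

\section{Conclusion}

The induction in the proof of Theorem A stops at $\kappa^{+\omega}$, where the number of branches is no longer controlled by Kurepa trees on regular cardinals. Indeed, for $n\geq4$ there is in ZFC an $(\aleph_n,\aleph_\omega)$-tree with $\aleph_{\omega+1}$ cofinal branches \cite{Wu}, so $\Phi(\aleph_n,\aleph_\omega)$ is false. Theorem B has no such limit, but its hypothesis concerns extensions in which the cardinals just above $\kappa$ have been collapsed. For these reasons neither theorem turns the tree property at all regular cardinals above $\aleph_1$ into the super tree property at all of them. Whether the latter is consistent remains open.

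\begin{thebibliography}{99}

\bibitem{Abraham} U. Abraham, \emph{Aronszajn trees on $\aleph_2$ and $\aleph_3$}, Ann. Pure Appl. Logic 24 (1983).

\bibitem{Adkisson} W. Adkisson, \emph{Strong tree properties along many segments of successors of singulars}, arXiv:2608.07689.

\bibitem{AdkissonNote} W. Adkisson, \emph{A note on narrow systems}, arXiv:2610.00934.

\bibitem{AH} A. W. Apter and J. D. Hamkins, \emph{Indestructible weakly compact cardinals and the necessity of supercompactness for current proof schemata}, Math. Log. Q. 47 (2001).

\bibitem{Baumgartner} J. E. Baumgartner, \emph{Applications of the proper forcing axiom}, in Handbook of Set-Theoretic Topology, North-Holland, 1984.

\bibitem{CF} J. Cummings and M. Foreman, \emph{The tree property}, Adv. Math. 133 (1998).

\bibitem{Fontanella} L. Fontanella, \emph{Strong tree properties for two successive cardinals}, Arch. Math. Logic 51 (2012); arXiv:1110.6736.

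\bibitem{Fontanella2} L. Fontanella, \emph{Strong tree properties for small cardinals}, J. Symbolic Logic 78 (2013).

\bibitem{HS} S. Hachtman and D. Sinapova, \emph{The super tree property at the successor of a singular}, Israel J. Math. 236 (2020).

\bibitem{Jech} T. Jech, \emph{Some combinatorial problems concerning uncountable cardinals}, Ann. Math. Logic 5 (1972/73).

\bibitem{KY} B. K\"onig and Y. Yoshinobu, \emph{Fragments of Martin's Maximum in generic extensions}, Math. Log. Q. 50 (2004).

\bibitem{LH} C. Lambie-Hanson, \emph{Narrow systems revisited}, Bull. Lond. Math. Soc. 56 (2024).

\bibitem{LHS} C. Lambie-Hanson and \v S. Stejskalov\'a, \emph{Strong tree properties, Kurepa trees, and guessing models}, arXiv:2209.01925.

\bibitem{Magidor} M. Magidor, \emph{Combinatorial characterization of supercompact cardinals}, Proc. Amer. Math. Soc. 42 (1974).

\bibitem{MS} M. Magidor and S. Shelah, \emph{The tree property at successors of singular cardinals}, Arch. Math. Logic 35 (1996).

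\bibitem{Menas} T. K. Menas, \emph{On strong compactness and supercompactness}, Ann. Math. Logic 7 (1974/75).

\bibitem{Mitchell} W. Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic 5 (1972/73).

\bibitem{Neeman} I. Neeman, \emph{The tree property up to $\aleph_{\omega+1}$}, J. Symbolic Logic 79 (2014).

\bibitem{Todorcevic} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987).

\bibitem{UngerFrag} S. Unger, \emph{Fragility and indestructibility of the tree property}, Arch. Math. Logic 51 (2012).

\bibitem{UngerCF} S. Unger, \emph{A model of Cummings and Foreman revisited}, Ann. Pure Appl. Logic 165 (2014).

\bibitem{WeissPhd} C. Weiss, \emph{Subtle and ineffable tree properties}, Ph.D. thesis, Ludwig-Maximilians-Universit\"at M\"unchen, 2010.

\bibitem{Weiss} C. Weiss, \emph{The combinatorial essence of supercompactness}, Ann. Pure Appl. Logic 163 (2012).

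\bibitem{Wu} F. Wu, \emph{Two-cardinal Kurepa hypotheses}, arXiv:2510.08860.

\end{thebibliography}

\end{document}
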